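\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ff}{{\mathbb F}}
\newcommand{\kk}{{\mathbb K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cR}{{\mathcal R}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{An isoperimetric order bound for the weight hierarchy of AG codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The order bound of Duursma and Kirov counts the terms in a chain of divisors. We link successive parts of the chain by an isoperimetric inequality in the function field. The result is a stronger bound that applies to all generalized Hamming weights. For the Suzuki curves over $\ff_q$ we find the sharp inequality. It determines the gonality sequence and, for large $q$, the complete weight hierarchy of all AG codes of almost every degree. For the two-point codes of designed distance between $0$ and $2g$ it gives the minimum distance up to a factor $1+O(q^{-1/2})$.
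\end{abstract}

\section{Introduction}

As in \cite{DP,DK}, we estimate the weights of a code through the degrees of divisors that satisfy base point conditions. Let $X$ be a smooth, projective, absolutely irreducible curve of genus $g$ over a finite field $\ff$, with function field $F$ and canonical class $K$. For divisors $A$ and $B$ we write
\[
l(B)=\dim L(B), \qquad l_A(B)=l(B)-l(B-A).
\]
Let $D$ be a sum of $n$ distinct rational points. With the code $C_L(D,G)$ we associate the class $C=D-G$, and with $C_\Omega(D,G)$ the class $C=G-K$. All our codes have positive designed distance $\deg C$. The $r$-th generalized Hamming weight $d_r$ is the least size of the support of an $r$-dimensional subcode, and $d_1,d_2,\ldots$ is the weight hierarchy.

\begin{proposition} (see \cite{Mun,YKS,DP}) \label{P:dr}
$d_r=\min\{\deg A : 0\le A\le D,\ l(A-C)\ge r\}$.
\end{proposition}
\begin{proof}
The words supported in $A$ form a space isomorphic to $L(A-C)/L(-C)$, and $L(-C)=0$.
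\end{proof}

Section \ref{S:order} recalls the known bounds. The main theorem, which holds for every curve, is in Section \ref{S:main}, and the isoperimetric inequality is in Section \ref{S:growth}. The last three sections treat the Suzuki curves.

\section{Order bounds} \label{S:order}

For a rational point $P$, the classes without base point at $P$ form the semigroup $\Gamma_P=\{A : L(A)\neq L(A-P)\}$. For a finite nonempty set $S$ of rational points, put $\Gamma_S=\cap_{P\in S}\Gamma_P$ and
\begin{align*}
\Gamma_S(C)&=\{A\in\Gamma_S : A-C\in\Gamma_S\},\\
\Delta_P(C)&=\{A\in\Gamma_P : A-C\notin\Gamma_P\},\\
\gamma_r(C;S)&=\min\{\deg A : A\in\Gamma_S,\ l(A-C)\ge r\}.
\end{align*}
If $D$ avoids $S$ then $d_r\ge\gamma_r(C;S)$. Suppose that $A\in\Gamma_S$ and $l(A-C)\ge r$. Choose $f_1,\ldots,f_r\in L(A-C)$ with distinct orders at a point $P\in S$, and let $C_i-C$ be the part of $(f_i)+A-C$ supported on $S$. Then
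\[
A\in\Gamma_S(C_1)\cap\cdots\cap\Gamma_S(C_r).
\]
It therefore suffices to bound degrees in such intersections. For $r=1$ this is done by the main theorem of \cite{DK}.

\begin{theorem} (Duursma--Kirov \cite{DK}) \label{T:DK}
Let $A_i\in\Delta_{P_i}(C)$, with $P_i\in S$, for $i=1,\ldots,w$, and let $A_i-P_i\ge A_{i-1}$ for $i\ge2$. Then every effective $A\in\Gamma_S(C)$ disjoint from $A_w-A_1$ has $\deg A\ge w$.
\end{theorem}

The resulting bound $d_{DK}$ contains the bounds of Feng--Rao \cite{FR}, Beelen \cite{Bee} and Duursma--Park \cite{DP}, and it is the strongest of the bounds compared in \cite{DKP}. Order bounds for $r>1$ are given in \cite{HP,FM,BLV}. A second estimate \cite{Mun,YKS} is
\[
d_r\ge\deg C+\min\{\deg B : l(B)\ge r\}.
\]
The minima on the right form the gonality sequence. For smooth plane curves it is given by Noether's theorem \cite{Har}. For the Suzuki curves we know of no earlier determination of the sequence. Partial results on the weight hierarchy over $\ff_8$ are in \cite{SGJ}. A different geometric approach to the minimum distance, through special configurations of points, is due to Couvreur \cite{Cou}.

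\section{Extension of the order bound} \label{S:main}

Theorem \ref{T:DK} treats the steps of the chain independently. To relate them we use the generic fiber of a pencil, in the spirit of Castelnuovo's use of a general hyperplane section. Fix a nonconstant $\psi\in F$ with pole divisor $H$ of degree $m$, and put $\kk=\ff(\psi)$, so that $[F:\kk]=m$. Let $V(B)$ be the $\kk$-span of $L(B)$ in $F$, and let $U=V(H)$. For $\kk$-subspaces of $F$, dimensions are taken over $\kk$, and $UV$ is the span of all products. The \emph{growth function} is
\[
\Psi(v)=\max\{\dim V : V\subseteq F,\ \dim UV\le v\},\qquad 0\le v\le m.
\]
It is nondecreasing, with $\Psi(v)\le v$ and $\Psi(m)=m$, and it does not depend on $C$.

\begin{theorem} (Main theorem) \label{T:main}
Let $\cdots\le B_{-1}\le B_0\le B_1\le\cdots$ be divisors with $B_j-B_{j-1}\sim H$. For $i=1,\ldots,w$, let
\[
A_i\in\Delta_{P_i}(C_1)\cup\cdots\cup\Delta_{P_i}(C_r),\qquad P_i\in S,
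\]
with $A_i-P_i\ge A_{i-1}$ for $i\ge2$. Let $w_j$ be the number of $i$ with $B_{j-1}+P_i\le A_i\le B_j$. Starting from $v_j=m$ for large $j$, define
\[
v_j=\min\{\,l_H(B_j)-w_j,\ \Psi(v_{j+1})\,\}.
\]
Then
\[
\deg A\ \ge\ \sum_j\bigl(l_H(B_j)-v_j\bigr)\ \ge\ \sum_j w_j
\]
for every $A\in\Gamma_S(C_1)\cap\cdots\cap\Gamma_S(C_r)$ that has no base point in $B_j-B_{j-1}$ whenever $w_j>0$.

The same inequalities hold for any $A\ge0$, any divisor $C$ and any $f\in L(A-C)$, if $w_j$ is instead the rank of the map $V(B_j)\to F/V(B_j-C)$ given by multiplication by $f$.
\end{theorem}

Theorem \ref{T:DK} is the case where $r=1$ and the whole chain lies in one block: take for $H$ a large multiple of $A_w-A_1+P_1$, and $B_j=A_w+jH$.

\begin{lemma} \label{L:V}
For every divisor $B$ we have $\dim V(B)=l_H(B)$ and $l_H(B)\le\Psi(l_H(B+H))$.
\end{lemma}
\begin{proof}
By the theorem of Dedekind and Weber (see \cite{Hess}), there are a $\kk$-basis $f_1,\ldots,f_m$ of $F$ and integers $b_i$ such that, for all $j$, the functions $\psi^a f_i$ with $0\le a\le b_i+j$ form a basis of $L(B+jH)$. Both $\dim V(B)$ and $l_H(B)$ count the $i$ with $b_i\ge0$. The inequality follows from $UV(B)\subseteq V(B+H)$.
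\end{proof}

The second lemma is the argument of \cite{DK}.

\begin{lemma} \label{L:step}
If the place $R$ is not a base point of $A$, then $l_A(B)\ge l_A(B-R)$. If $A-C\in\Gamma_P$ and $B\in\Delta_P(C)$, then $l_A(B)=l_A(B-P)+1$.
\end{lemma}
\begin{proof}
Multiplication by an element of $L(A)\setminus L(A-R)$ embeds $L(B-A)/L(B-A-R)$ in $L(B)/L(B-R)$. In the second claim $B\in\Gamma_P$, while $B-A\notin\Gamma_P$ because $\Gamma_P$ is a semigroup.
\end{proof}

\begin{proof} \emph{(Theorem \ref{T:main})}
We may assume $A\ge0$. Put $v'_j=l_H(B_j-A)$. Then
\[
l_H(B_j)-v'_j=l_A(B_j)-l_A(B_{j-1}),
\]
and these numbers sum to $\deg A$. They are nonnegative, since $V(B_j-A)\subseteq V(B_j)$. If $w_j>0$, go from $B_{j-1}$ to $B_j$ one place at a time, through the $w_j$ steps from $A_i-P_i$ to $A_i$. Lemma \ref{L:step} gives $v'_j\le l_H(B_j)-w_j$. In the version with ranks this inequality holds because $V(B_j-A)$ lies in the kernel of the given map. Lemma \ref{L:V} gives $v'_j\le\Psi(v'_{j+1})$. By descending induction, $0\le v'_j\le v_j$ for all $j$.
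\end{proof}

\section{Computation of the growth function} \label{S:growth}

Any nondecreasing upper bound for $\Psi$ can be used in the main theorem. For example, if $m$ is prime, the linear Kneser theorem \cite{HLX,BSZ} gives $\Psi(v)\le\max\{0,v+1-\dim U\}$ for $v<m$. We obtain a much stronger estimate when the generic fiber lies on a nonsplit quadric. In this section we assume the following, for some integer $t_0\ge1$.

\begin{quote}
(Q) The space $U$ has dimension $4$ and generates the field $F$ over $\kk$. The closed point $\zeta\in{\mathbb P}^3_\kk$ that it defines lies on a smooth quadric $\Sigma$ with $\Pic\Sigma={\mathbb Z}\,\cO(1)$. No nonzero section of $\cO_\Sigma(t_0)$ vanishes at $\zeta$, and $m>2t_0^2$.
\end{quote}

Write $\partial V=\dim UV-\dim V$, and $a^+=\max\{a,0\}$.

\begin{theorem} \label{T:iso}
Let $1\le t\le t_0$. If $\dim V>(t-1)^2$ and $m-\dim UV>(t-1)^2$, then $\partial V\ge 2t+1$.
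\end{theorem}

We attach to $V$ a sheaf on $\Sigma$. Identify $U$ with $H^0(\cO(1))$, and let $N$ be the kernel of $V\otimes U\to UV$. Let $\cR$ be the image and $\cG_V$ the cokernel of
\[
N\otimes\cO(-1)\longrightarrow V\otimes\cO .
\]
The residue field at $\zeta$ is $F$, which we regard as a skyscraper sheaf, and $1\in U$ trivializes $\cO(1)$ near $\zeta$. The inclusion $V\subseteq F$ induces a map $V\otimes\cO\to F$ that kills $\cR$, and hence a map $\ev:\cG_V\to F$. Let $\cG'_V$ be $\cG_V$ modulo torsion, with rank $s$ and determinant $\cO(\delta)$.

\begin{lemma} \label{L:sheaf}
Let $V\neq0$ and $\partial V\le2t$, with $1\le t\le t_0$. Then at least one of the following holds.
\begin{itemize}
\item[(a)] $m-\dim UV\le t(t-1)$.
\item[(b)] The map $\ev$ factors through $\cG'_V$, and
\[
s\ge1,\qquad \delta\ge0,\qquad 2\delta+3s\le\partial V,\qquad \dim V\le(\delta+s)^2 .
\]
\end{itemize}
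\end{lemma}
\begin{proof}
We restrict to a hyperplane, as in Mumford's bound for regularity \cite[Lecture 14]{Mum}. Since $\kk$ is infinite, there is an $\ell\in U$ that cuts out a smooth conic $Y$ which contains no associated point of $\cG=\cG_V$ and along which $\cG'=\cG'_V$ is locally free. Over $\overline\kk$ we have $Y\simeq{\mathbb P}^1$, and $\cO(1)$ has degree $2$ on $Y$. The sequence
\[
0\to\cR|_Y\to V\otimes\cO_Y\to\cG|_Y\to0
\]
is exact. The bundle $\cR|_Y(1)$ is generated by the image $N_Y$ of $N$, so its $H^1$ vanishes. Moreover $H^0(V\otimes\cO_Y(1))/N_Y=UV/\ell V$ has dimension $\partial V$. Let $\epsilon$ be the codimension of $N_Y$ in $H^0(\cR|_Y(1))$, and let the divisor of the torsion of $\cG$ have class $\cO(\delta_0)$. Riemann--Roch on $Y$ gives
\begin{equation}\label{E:partial}
\partial V=\epsilon+h^0(\cG|_Y(1))=\epsilon+2(\delta_0+\delta)+3s .
\end{equation}
Here $\delta_0\ge0$, and $\delta\ge0$ because $\cG'$ is globally generated. Thus $\delta_0\le t_0$, and by (Q) the divisor of the torsion does not pass through $\zeta$.

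Suppose that $\ev$ is nonzero on the torsion. Then a subsheaf of $\cG$ supported at $\zeta$ maps onto the simple sheaf $F$. So $H^0(\cG(1))\to F$ is onto. As $V\otimes U$ has image $UV$, we get $m-\dim UV\le h^1(\cR(1))$.

The kernel ${\mathcal M}$ of $N_Y\otimes\cO_Y\to\cR|_Y(1)$ has $h^1({\mathcal M})=\epsilon$. It splits into line bundles over $\overline\kk$, so $h^1({\mathcal M}(i))\le(\epsilon-2i)^+$ for $i\ge0$. This bounds the codimension of $N_Y\cdot H^0(\cO_Y(i))$ in $H^0(\cR|_Y(i+1))$. All these products lift to $H^0(\cR(i+1))$, and therefore
\[
h^1(\cR(i))\le h^1(\cR(i+1))+(\epsilon-2i)^+ .
\]
By Serre vanishing, $h^1(\cR(1))\le\sum_{i\ge1}(2t-2i)^+=t(t-1)$. This is (a).

Otherwise $\ev$ factors through $\cG'$. Then $V$ embeds in $H^0(\cG')$, and $s\ge1$. Write $\cG'|_Y=\oplus_{i=1}^s\cO_{{\mathbb P}^1}(a_i)$ over $\overline\kk$, with $a_i\ge0$ and $\sum a_i=2\delta$. Since $\cG'$ is torsion free, its very negative twists have no sections. Hence
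\[
\dim V\le\sum_{j\ge0}h^0(\cG'|_Y(-j))\le\sum_{j\ge0}(2\delta+s-2j)^+\le(\delta+s)^2 .
\]
Together with (\ref{E:partial}) this is (b).
\end{proof}

\begin{proof} \emph{(Theorem \ref{T:iso})}
Suppose that $\partial V\le2t$. A nonzero linear form $\theta:F\to\kk$ defines a nondegenerate pairing $\theta(ab)$. Let $W=(UV)^\perp$. Then $UW\subseteq V^\perp$, so $\partial W\le\partial V$. In case (b) we have $\delta+s\le t-1$, so this case is excluded for both $V$ and $W$. Case (a) for $V$ gives $\dim W\le t(t-1)$. Case (a) for $W$ gives $\dim V\le m-\dim UW\le t(t-1)$. Thus $m=\dim V+\partial V+\dim W\le2t^2$, contrary to (Q).
\end{proof}

\section{Weight hierarchies for the Suzuki curve} \label{S:suzuki}

Let $q=2q_0^2$, with $q_0\ge2$ a power of $2$, and let $X$ be the curve $y^q+y=x^{q_0}(x^q+x)$. Let $P$ be the pole of $x$, let $Q=(0,0)$, and put $m=q+2q_0+1$. We use the following facts from \cite{HS}, \cite{DP} and \cite[Section 6]{DK}.

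The genus is $g=q_0(q-1)$, there are $q^2+1$ points over $\ff_q$, $mP\sim mQ$, and $K\sim(2q_0-2)mP$. The functions
\[
x,\quad y,\quad z_1=x^{2q_0+1}+y^{2q_0},\quad z_2=y^2+xz_1
\]
have poles only at $P$, of orders $q$, $q+q_0$, $q+2q_0$, $m$. These orders generate the Weierstrass semigroup $\Lambda=\{0=\rho_1<\rho_2<\cdots\}$. The $m$ integers
\[
\rho(\nu,i)=\nu m-(\nu+iq_0),\qquad 0\le i\le2q_0,\quad i/2\le\nu\le q_0+i/2,
\]
represent the classes modulo $m$. If $a\equiv\rho(\nu,i)\pmod m$, then
\begin{equation}\label{E:d}
aP+bQ\in\Gamma_P\ \Leftrightarrow\ a+b\ge\nu(q-1),
\end{equation}
and the same holds with $P$ and $Q$ exchanged.

\begin{theorem} \label{T:noether}
Every divisor $B$ on the Suzuki curve, over any finite extension $\ff$ of $\ff_q$, satisfies $l(B)\le l((\deg B)P)$. Thus the gonality sequence is $\rho_1,\rho_2,\ldots$.
\end{theorem}

We first verify (Q). It rests on the smooth quadric threefold $z_2=y^2+xz_1$, which is studied in \cite{GKT,BR}. For $q=8$, the relevance of the rank of this quadric to the gonality is visible in \cite{ELMS}. Choose $a\in\ff$ with $T^2+T+a$ irreducible over $\ff$, and let
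\[
\psi=(a+y+z_2)/x .
\]
At a zero of $x$ the numerator takes the value $a+y+y^2\neq0$. So the pole divisor of $\psi$ is $H=mP+(x)\sim mP$.

Since $0\le\rho(\nu,i)-\nu(q-1)<m$, (\ref{E:d}) shows that $\rho(\nu,i)$ is the least nongap in its class. Hence $l_H(cP)$ is the number of pairs with $\rho(\nu,i)\le c$. As $0\le\nu+iq_0<m$, the numbers $u_j=l_H(jH)$ count the pairs with $\nu\le j$, and
\[
u_j=\begin{cases}(j+1)^2,& -1\le j\le q_0,\\ m-(2q_0-j)^2,& q_0-1\le j\le2q_0.\end{cases}
\]
Each $\rho(\nu,i)$ is a sum of $\nu$ of the numbers $q,q+q_0,q+2q_0$. So every nongap up to $jm$ is a sum of at most $j$ generators, and $V(jH)=U^j$. In particular $\dim U=4$ and $U^{2q_0}=F$. The space $xU$ has basis $1,x,z_1,z_2$, with the relation
\begin{equation}\label{E:quadric}
x(z_1+\psi^2x)=z_2^2+z_2+a^2 .
\end{equation}
The right side is irreducible over $\kk$. The quadric $\Sigma$ is therefore smooth with conjugate rulings, and $\Pic\Sigma={\mathbb Z}\,\cO(1)$. Finally $\dim U^{q_0}=(q_0+1)^2=h^0(\cO_\Sigma(q_0))$. So (Q) holds with $t_0=q_0$.

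Call a pair $0\le v\le v'\le m$ \emph{admissible} if, for $1\le t\le q_0$,
\begin{equation}\label{E:adm}
v>(t-1)^2\ \text{ and }\ m-v'>(t-1)^2\quad\Rightarrow\quad v'-v\ge2t+1 .
\end{equation}
By Theorem \ref{T:iso}, every pair with $v\le\Psi(v')$ is admissible. A sequence $(v_j)$ is admissible if consecutive terms form admissible pairs, $v_j=0$ for $j\ll0$, and $v_j=m$ for $j\gg0$. For such a sequence put
\[
l(v)=\sum_{j\le0}v_j,\qquad i(v)=\sum_{j\ge1}(m-v_j),\qquad \deg v=l(v)-i(v)+g-1 .
\]

\begin{lemma} \label{L:seq}
Every admissible sequence satisfies $l(v)\le l((\deg v)P)$. Equivalently, $i(v)\le l((2g-2-\deg v)P)$.
\end{lemma}
\begin{proof}
The two forms are equivalent by Riemann--Roch. Replacing $v_j$ with $m-v_{1-j}$ preserves admissibility and exchanges them, so we may assume $v_0\le m/2$. The case $v_0=0$ is trivial. Otherwise $v_0=u_\mu-\kappa$ with $0\le\kappa\le2\mu\le2q_0$.

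Put $p_i=iq_0+\lceil i/2\rceil$ and $a_\nu=l_H(\nu H-p_\kappa P)$. Every pair $(\nu,i)$ satisfies $p_i\le\nu+iq_0<p_{i+1}$. So $a_\nu-u_{\nu-1}$ counts the pairs $(\nu,i)$ with $i\ge\kappa$, and
\[
a_\nu=\begin{cases}u_\nu-\min\{\kappa,\,2\nu+1\},&0\le\nu\le q_0,\\ u_{\nu-1}+\min\{2q_0+1-\kappa,\ 2(2q_0-\nu)+1\},&q_0\le\nu\le2q_0.\end{cases}
\]
Also $a_\nu=0$ for $\nu<0$, $a_\nu=m$ for $\nu\ge2q_0$, and $a_\mu=v_0$.

For $\nu\le\mu$, no admissible pair has $v>a_{\nu-1}$ and $v'\le a_\nu$. For $\nu\le0$ this follows from (\ref{E:adm}) with $t=1$. For $\nu\ge1$ use $t=\nu$, together with $a_{\nu-1}\ge(\nu-1)^2$, $m-a_\nu\ge q_0^2$ and $a_\nu-a_{\nu-1}\le2\nu+1$.

For $\mu\le\nu<2q_0$, no admissible pair has $v\ge a_\nu$ and $v'<a_{\nu+1}$. Take $t=\nu+1$ if $\nu<q_0$, and $t=2q_0-\nu$ otherwise. In both cases $a_\nu>(t-1)^2$, $m-a_{\nu+1}\ge(t-1)^2$ and $a_{\nu+1}-a_\nu\le2t+1$.

By induction, $v_j\le a_{\mu+j}$ for $j\le0$ and $v_j\ge a_{\mu+j}$ for $j\ge0$. With $c=\mu m-p_\kappa$, summation gives $l(v)\le l(cP)$ and $i(v)\le l(K-cP)$. The first inequality proves the lemma if $\deg v\ge c$, and the second if $\deg v\le c$.
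\end{proof}

\begin{proof} \emph{(Theorem \ref{T:noether})}
The sequence $v_j=l_H(B+jH)$ is admissible by Lemma \ref{L:V}. It has $l(v)=l(B)$ and $\deg v=\deg B$.
\end{proof}

\begin{corollary} \label{C:gamma}
For all $C$, $S$ and $r$ we have $\gamma_r(C;S)\ge\deg C+\rho_r$. Equality holds when $C+\rho_rP\in\Gamma_S$, and thus for all $r$ when $C\in\Gamma_S$. For every $c\ge1$,
\[
\gamma_1(cP;\{P\})=\min\{\rho\in\Lambda : \rho\ge c\}.
\]
\end{corollary}
\begin{proof}
For the inequality apply the theorem to $A-C$, and for equality take $A=C+\rho_rP$. If $A\in\Gamma_P$ and $L(A-cP)\neq0$, then $l(A)>l(A-P)\ge l((c-1)P)$. By the theorem there is a nongap $\rho$ with $c\le\rho\le\deg A$. The divisor $\rho P$ satisfies the same two conditions as $A$.
\end{proof}

The value $\deg C+\rho_r$ is delivered by the recursion of the main theorem. For $\deg C>0$ and $S=\{P\}$, take $B_j=K+C+jmP$. The $r$ divisors $K+C_i+P\in\Delta_P(C_i)$ give $i(v)\ge r$. The bound equals $\deg B_0-\deg v$, which is at least $\deg C+\rho_r$ by Lemma \ref{L:seq}. In most degrees this is the actual weight.

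\begin{theorem} \label{T:hierarchy}
Let $q\ge128$, and let $D$ contain all but at most two of the $\ff_q$-rational points. For every class $C$ with
\[
30\,g\ln m\ \le\ \deg C\ \le\ n-30\,g\ln m-2g,
\]
the weight hierarchy is $d_r=\deg C+\rho_r$, for all $r$ up to the dimension of the code.
\end{theorem}

Only $O(q^{3/2}\log q)$ of the roughly $q^2$ degrees are excluded. The supports are found by a character sum count, with the positivity argument of Serre's explicit formulas \cite{Ser}.

\begin{proof}
For $r>g$ we have $\rho_r=r+g-1$, and the lower bound meets the generalized Singleton bound. For $r\le g$ we need a divisor $0\le A\le D$ in the class $C+\rho_rP$. The degree $e$ of this class satisfies $\min\{e,n-e\}\ge30g\ln m$.

The zeta function of $X$ has numerator $(1+2q_0T+qT^2)^g$ \cite{HS}. So the class number is $m^g$, and $X$ has $M=q^2+1$ points over each of $\ff_q$, $\ff_{q^2}$, $\ff_{q^3}$. Let $\chi$ be a nontrivial character of $\Pic(X)/{\mathbb Z}P$. By Weil's theorem its $L$-function has $2g-2$ reciprocal roots $\sqrt q\,\omega$, with $|\omega|=1$. We have $\sum_\omega\omega^j=-q^{-j/2}\sigma_j$, where $\sigma_1$ is the sum of $\chi$ over the rational points and $|\sigma_2|,|\sigma_3|\le M$. Choose $|\eta|=1$ with $\eta\sigma_1=|\sigma_1|$. Then
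\begin{align*}
0&\le\sum_\omega|2+3\eta\omega+3\eta^2\omega^2+2\eta^3\omega^3|^2\\
&\le26(2g-2)-42|\sigma_1|q^{-1/2}+24Mq^{-1}+8Mq^{-3/2}.
\end{align*}
Since $(2g-2)\sqrt q<\sqrt2M$ and $q\ge128$, we get $|\sigma_1|\le0.928M$. Hence $|\sum_{R\in D}\chi(R)|\le0.93n$.

Put $p=e/n$. For $|T|=1$, the inequality of the arithmetic and geometric means, applied to the squares of the factors, gives
\[
\prod_{R\in D}|1-p+p\chi(R)T|\le\bigl(1-0.14\,p(1-p)\bigr)^{n/2}\le m^{-1.05g}.
\]
Also $\binom nep^e(1-p)^{n-e}\ge1/(n+1)$. By Cauchy's estimate, the sum of $\chi(A)$ over all $0\le A\le D$ of degree $e$ has absolute value at most $\binom ne(n+1)m^{-1.05g}<\binom nem^{-g}$. By orthogonality of characters, every class of degree $e$ contains such an $A$.
\end{proof}

\section{Two-point codes on the Suzuki curve}

We return to $r=1$ and $S=\{P,Q\}$, the case tabulated in \cite{DK}. A two-point class of positive degree has the form
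\[
C\sim kH+\alpha P+\beta Q,\qquad k\ge-1,\quad 0\le\alpha,\beta<m .
\]
Put $e_k=(k+1)q-km=q-k(2q_0+1)$. A nongap larger than $km$ is at least $(k+1)q$. So for $k\ge0$ and $E\ge0$, Theorem \ref{T:noether} gives
\begin{equation}\label{E:one}
L(kH+E)\neq L(kH)\quad\Rightarrow\quad\deg E\ge e_k .
\end{equation}

\begin{theorem} \label{T:two}
If $L(H-\alpha P-\beta Q)=0$, then $d^*\le\gamma_1(C;S)\le d^*+4q_0+2$, where
\[
d^*=km+\max\{\alpha,e_{k+1}\}+\max\{\beta,e_{k+1}\}.
\]
In the other cases with $(\alpha,\beta)\neq(0,0)$, we have $(k+1)q\le\gamma_1(C;S)\le(k+1)m$.
\end{theorem}

In the other cases either $\alpha\beta=0$, so that Corollary \ref{C:gamma} applies, or $\alpha,\beta\le2q_0+1$. In the next two lemmas $A$ and $E$ are disjoint effective divisors with $A\sim kH+E$, and $\phi$ is a function with divisor $A-kH-E$.

\begin{lemma} \label{L:split}
Let $Z\sim H$ be effective with $Z\not\ge E$. If $0\le E_1\le E$ and $E_1\le Z$, then $\deg E\ge\deg E_1+e_{k+1}$.
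\end{lemma}
\begin{proof}
Let $(f)=Z-H$. The divisor $(f\phi)+(k+1)H=Z+A-E$ is at least $E_1-E$ and is not effective. Apply (\ref{E:one}) to $k+1$ and $E-E_1$.
\end{proof}

\begin{lemma} \label{L:two}
If $L(H-E)=0$, then $\deg E\ge2e_{k+1}$.
\end{lemma}
\begin{proof}
If $k=-1$, then $A\neq0$ and $\phi^{-1}\in L(H+A)\setminus L(H)$, so $\deg E\ge m+e_1=2e_0$. If $k\ge q_0-1$, then $e_{k+1}<0$. So let $0\le k\le q_0-2$, and put $\tau=q_0-k-1\ge1$.

\emph{Reduction.} Extend $\ff$ until all points of $E$ are rational, and choose $\psi$ for this field. Take $0\le E_1\le E$ minimal with $L(kH+E_1)\neq L(kH)$. If $L(H-E_1)\neq0$, then (\ref{E:one}) and Lemma \ref{L:split} give $\deg E\ge e_k+e_{k+1}$, and we are done. Otherwise replace $E$ with $E_1$, and $\phi$ with an element of $L(kH+E_1)\setminus L(kH)$. By minimality the new $A$ and $E$ are disjoint, and $l(kH+E)=l(kH)+1$.

For $i\ge0$ put $V_i=U^{k+i}+\phi U^i$ and $h_i=\dim V_i-u_{k+i}$. We have $UV_i=V_{i+1}$. The version of the main theorem with ranks, for $\phi\in L(E+kH)$ and $B_i=iH$, gives
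\[
\deg E\ge\sum_i h_i .
\]
Since $L(H-E)=0$, the sum $L((k+1)H)+\phi L(H)$ is direct. It lies in $L(B)$, for $B=(k+1)H+E$. By Lemma \ref{L:V}, its $\kk$-span $V_1$ has dimension at least
\[
l_H(B)-\bigl(l(B)-l((k+1)H)-5\bigr)=u_{k+1}+4 .
\]
Thus $\phi U\cap U^{k+1}=0$, $h_0=1$ and $h_1=4$.

\emph{Growth.} We claim that $h_i\ge4i$ for $i<\tau$. If not, there is an $i\ge1$ with $j=k+i\le q_0-3$, $h_i\ge4i$ and $h_{i+1}<4(i+1)$. Then $\partial V_i\le2j+6\le2q_0$, and Lemma \ref{L:sheaf} applies with $t=q_0$. Case (a) would give $h_{i+1}\ge m-q_0(q_0-1)-(q_0-1)^2=5q_0$. So we are in case (b).

For $1\le b<q_0$, the kernel of $H^0(\cO(b))\otimes\cO\to\cO(b)$ on $\Sigma$ is $1$-regular, so it is generated by linear relations. The sheaves attached to $U^j$ and $\phi U^i$ are therefore $\cO(j)$ and $\cO(i)$. The inclusions in $V_i$ induce a surjection $\cO(j)\oplus\cO(i)\to\cG'_{V_i}$ compatible with $\ev$. If $s=2$ it is an isomorphism, and $\partial V_i\ge2(i+j)+6$, which is too large. If $s=1$, then $\delta\le j+1$ and the kernel is $\cO(i+j-\delta)$. The kernel is given by forms $f_1,f_2$, not both zero, of degrees $\delta-i\le k+1$ and $\delta-j\le1$, with $f_1(\zeta)+\phi f_2(\zeta)=0$. Since $\phi U\cap U^{k+1}=0$, both forms vanish at $\zeta$. This contradicts (Q) and proves the claim.

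Next, $h_\tau\ge4\tau-2$. This is clear if $\tau=1$ or $h_\tau\ge4q_0$. Otherwise Theorem \ref{T:iso}, for $V_{\tau-1}$ and $t=q_0$, gives $h_\tau\ge h_{\tau-1}+2$.

\emph{Symmetry and unimodality.} The argument is of a type familiar for Gorenstein algebras; compare \cite{MNZ}. Let $\theta:F\to\kk$ be a linear form with kernel $U^{2q_0-1}$. By dimensions, $(U^j)^\perp=U^{2q_0-1-j}$. Put $\sigma=2q_0-1-k$ and $G_i=U^i/(U^i\cap\phi^{-1}U^{k+i})$. Then $\dim G_i=h_i$, and $\theta(\phi ab)$ pairs $G_i$ perfectly with $G_{\sigma-i}$. So $h_i=h_{\sigma-i}$.

The ring $\oplus G_i$ is a quotient of the homogeneous coordinate ring of $\Sigma$. Let $\mu$ be the least degree of a nonzero form in the kernel. This form and two general linear forms $\ell_1,\ell_2$ are a regular sequence, with quotient zero in degrees above $\mu$. Consider the Koszul complex
\[
G_{i-1}\longrightarrow G_i\oplus G_i\longrightarrow G_{i+1}
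\]
of $\ell_1,\ell_2$. The second map is onto for $i\ge\mu$, and by duality the first is injective for $i\le\sigma-\mu$. So $h_i$ is concave on $[\mu-1,\sigma-\mu+1]$, and $h_i=(i+1)^2$ for $i<\mu$. With the symmetry, $h_i$ is nondecreasing up to $\sigma/2$. Hence $h_i\ge h_\tau$ for the $k+2$ indices $\tau\le i\le\sigma-\tau$, and
\[
\sum_ih_i\ge2\bigl(1+2\tau(\tau-1)\bigr)+(k+2)(4\tau-2)=2e_{k+1}. \qedhere
\]
\end{proof}

\begin{proof} \emph{(Theorem \ref{T:two})}
Let $A\in\Gamma_S$ with $L(A-C)\neq0$. A vector space is not the union of two proper subspaces, so we may take $A$ effective and disjoint from $S$. Then $A\sim kH+E$ with $E\ge\alpha P+\beta Q$. After removing their common part, $A$ and $E$ are disjoint.

In the first case $\alpha,\beta\ge1$. Lemma \ref{L:split}, with $Z=mP$ or $Z=mQ$, gives $\deg E\ge\max\{\alpha,\beta\}+e_{k+1}$. Together with Lemma \ref{L:two} and $\deg E\ge\alpha+\beta$, this proves $\deg A\ge d^*$.

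For the upper bound, take the least $\alpha'\ge\alpha$ and $\beta'\ge\beta$ with $km+\alpha',km+\beta'\in\Lambda$. Then $kH+\alpha'P+\beta'Q\in\Gamma_S$. From $(k+1)q$ to $(k+1)m$, consecutive nongaps differ by at most $q_0$. So
\[
\alpha'\le\max\{e_k,\alpha+q_0\}\le\max\{\alpha,e_{k+1}\}+2q_0+1,
\]
and likewise for $\beta'$.

In the other cases $k\ge0$. The lower bound is (\ref{E:one}), and the upper bound is given by $A=(k+1)H$.
\end{proof}

\begin{corollary} \label{C:true}
Let $q\ge32$, let $D$ be the sum of the rational points other than $P$ and $Q$, and let $C$ be a two-point class with $0<\deg C<2g$. If $\lambda$ is the least integer with $L(\lambda H-C)\neq0$, then
\[
\lambda(q-2q_0-1)\le d_1\le\lambda(q+2q_0+1).
\]
If $C=cP$ with $km<c\le(k+1)q$, then $d_1=(k+1)q$.
\end{corollary}
\begin{proof}
In the first case of the theorem, $\lambda=k+2$ and $km+2e_{k+1}=\lambda(q-2q_0-1)$. In the second case $\lambda=k+1$, and for $C\sim kH$ we have $\lambda=k$. This gives the lower bound.

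The rational points form the Suzuki--Tits ovoid of the quadric threefold \cite{GKT}. An elliptic hyperplane section contains $q\pm2q_0+1$ of them \cite{BS}. By (\ref{E:quadric}), the fibers of $\psi$ over the $q$ elements of $\ff_q$ lie in elliptic sections. Together they contain $q^2-q$ rational points. So exactly $q/2-q_0$ of them consist of $m$ rational points, and these avoid $P$ and $Q$. Since $\lambda\le2q_0\le q/2-q_0$, a sum of $\lambda$ such fibers gives the upper bound.

For the last claim use Corollary \ref{C:gamma} and the fibers of $x$ over $k+1$ elements of $\ff_q^*$.
\end{proof}

Chains of two-point divisors alone do not give such an estimate.

\begin{proposition}
For $C=(q_0+2)P+2Q$ we have $d^*\ge2q-4q_0-2$. The bound $d_{DK}$, optimized as in \cite{DK} over all chains of two-point divisors, is at most $q+20q_0+10$.
\end{proposition}
\begin{proof}
The space $L(mP-(q_0+2)P)$ is spanned by $1$ and $x$, and $x$ has a simple zero at $Q$. So $L(H-C)=0$ and $d^*\ge2e_1$.

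Let $C_0=q_0(P+Q)$. Since $2C_0\ge C$, the bound $d_{DK}$ is at most the length of a longest chain for $2C_0$. This is at most twice the length for $C_0$, because $\Delta_P(2C_0)\subseteq\Delta_P(C_0)\cup(C_0+\Delta_P(C_0))$.

Consider a term of a chain for $C_0$ whose coefficient at its own point ($P$ or $Q$) is congruent to $\rho(\nu,i)$. Subtracting $q_0$ changes $(\nu,i)$ to $(\nu+q_0,i)$ if $i=2\nu$, to $(\nu-q_0-1,0)$ if $i=2q_0<2\nu$, and to $(\nu,i+1)$ otherwise. By (\ref{E:d}) the second case does not occur.

Fix $\nu$. In the third case the degree lies in an interval of $2q_0$ integers. The relevant residues are at least $q_0$ apart, so there are at most two terms for each of $P$ and $Q$. In the first case $\nu\le q_0$, and the degree lies in an interval of $q_0(q+1)<q_0m$ integers. Successive terms for the same point differ by at least $m$ at that point, so there are at most $q_0+1$ terms for $P$ and $Q$ together. The chain thus has length at most $4(2q_0+1)+(q_0+1)^2$.
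\end{proof}

\section{Tables for the Suzuki curve over $\ff_{32}$}

Here $q_0=4$, $g=124$, $m=41$ and $\Lambda=\langle32,36,40,41\rangle$. Table \ref{Table:run} runs the main theorem for $C=44P$, with $B_j=41jP$ and the chain of all multiples of $P$ in $\Delta_P(C)$. The function $\Psi$ is bounded by (\ref{E:adm}). The chain alone gives $56$, and the recursion gives $64$.

\begin{table}[ht]
\centering
\begin{tabular}{lrrrrrrrrrr}
\toprule
$j$ &0&1&2&3&4&5&6&7&8&sum\\
\midrule
$u_j$ &1&4&9&16&25&32&37&40&41&\\
$w_j$ &1&4&7&10&12&10&7&4&1&56\\
$v_j$ &0&0&1&4&11&20&29&36&40&\\
$u_j-v_j$ &1&4&8&12&14&12&8&4&1&64\\
\bottomrule
\end{tabular}
\caption{The recursion for $C=44P$.}
\label{Table:run}
\end{table}

For a higher weight, take $C=cP$ and $r=8$. Let $C_i=(c+45-b)P$, where $b$ runs through $0,4,32,36,40,41,44,45$, the first eight elements of $\Lambda\cup(\Lambda+4)$. The union of the sets $\Delta_P(C_i)$ contains $c+61$ multiples of $P$, so one-point chains alone give at most $c+61$. Corollary \ref{C:gamma} gives $d_8\ge c+72$.

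Table \ref{Table:best} lists degrees in which Theorem \ref{T:two} exceeds the largest value of $d_{DK}$ over all two-point codes of that degree, as reported in \cite[Table 3]{DK}. The closed formula of Theorem \ref{T:two} can be smaller than $d_{DK}$ for other classes, so the larger of the two should be used.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
$c=\deg C$ & $C$ & best $d_{DK}$ & new bound\\
\midrule
8, 9, 10 & $6P+(c-6)Q$ & 38 & 46\\
11, 12, 13, 14 & $6P+(c-6)Q$ & 44 & 46\\
41 & $40P+Q$ & 62 & 63\\
42, 43, 44, 45 & $cP$ & 62, 62, 62, 63 & 64 (exact)\\
49, 50 & $47P+(c-47)Q$ & 68 & 69\\
79, 81, 82 & $(c-1)P+Q$ & 91, 93, 93 & 92, 94, 95\\
83, 84, 85 & $cP$ & 93, 94, 94 & 96 (exact)\\
\bottomrule
\end{tabular}
\caption{Improved minimum distances for codes of length $1023$ over $\ff_{32}$.}
\label{Table:best}
\end{table}

We have not determined the exact minimum distance of every two-point code. Nor have we determined the full weight hierarchy in the degrees excluded from Theorem \ref{T:hierarchy}, whose range is nonempty only for large $q$.

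\end{document}
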